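# Existence and Stability of Breathers and Multi-Breathers in Vibro-Impact Chains at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a finite chain of linearly coupled oscillators confined between rigid barriers. Its multi-breathers are known as formal exact solutions, whose self-consistency and stability have been examined numerically. We prove that every choice of impacting sites and signs gives a true conservative solution at every frequency above the propagation zone, for any coupling, size and lattice dimension. The single-site breather has at most one stability threshold, located at the minimum of its energy, and cannot undergo a Neimark–Sacker bifurcation. For multi-breathers in a chain, a sign rule bounds the number of unstable multipliers from below at all these frequencies. The rule is exact in an explicit domain that does not depend on the chain length. We also construct weakly forced and damped multi-breathers with non-simultaneous impacts and find their sharp forcing threshold.

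## I. Introduction

Discrete breathers (DBs) are time-periodic, spatially localized motions of nonlinear lattices [1]. Their rigorous theory is most complete at weak coupling. There, DBs and multi-breathers (MBs) are obtained by continuation from uncoupled oscillators [2], and stability is decided by the relative phases of the excited sites and the distances between them [3–5]. Widely separated MBs can also be treated perturbatively [6]. At finite coupling, an extremum of the energy as a function of frequency signals a real instability [7], but this criterion does not exclude other instabilities.

Vibro-impact chains admit explicit solutions at finite coupling, both conservative [8] and forced-damped [9,10]. The closest work to ours is that of Grinberg and Gendelman [11], who derived Fourier series and a monodromy matrix for MBs in a finite chain. They left three questions to numerics: whether the series respect the barriers, where the Floquet multipliers lie, and whether forced MBs exist when the sites impact at different instants. Extensions to asymmetric barriers [12] and to two-dimensional arrays [13] also determine stability numerically. For a related chain with unilateral constraints, James, Acary and Pérignon [14] proved existence near the uncoupled limit and continued the solutions numerically.

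Here these three questions are treated analytically, with no assumption of weak coupling. Section II sets up the model. Section III proves existence in the conservative and forced-damped settings (Results 1–3). Section IV counts the unstable multipliers (Result 4). Section V derives a complete criterion for the single-site DB and the sign rule for MBs (Results 5 and 6). Section VI lists what remains open.

## II. Description of the model

We consider $N$ unit masses with displacements $|u_n|\le1$. Between impacts, and at an impact, respectively,

$$\ddot u+Ku=0,\qquad \dot u_n(t+)=-e\,\dot u_n(t-). \tag{1}$$

The restitution coefficient is $e=1$ except in Section III C.

A *network* has $K=\gamma_1I+L$, where $\gamma_1>0$ and $L$ is symmetric with $L_{nn}\ge\sum_{l\ne n}|L_{nl}|$. We write $\|\cdot\|$ for the maximum norm and its induced matrix norm, and fix $\Omega_*$ with $\Omega_*^2\ge\|K\|$.

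A *chain* is the special case

$$(Lu)_n=\gamma_2(2u_n-u_{n+1}-u_{n-1}),\qquad \Omega_*^2=\gamma_1+4\gamma_2,$$

with $\gamma_2>0$. It is either a ring, as in [11], or open, with fixed or free ends. The arrays of [13] are networks with $\Omega_*^2=\gamma_1+4\gamma_2+4\gamma_3$, where $\gamma_3$ is the transverse stiffness. In these examples $\Omega_*$ is the upper edge of the propagation zone.

Throughout, the frequency satisfies $\omega>\Omega_*$. Put

$$h=\frac{\pi}{2\omega},\qquad \theta=\Omega_*h<\frac\pi2,\qquad \Omega=K^{1/2},$$

$$E=\Omega\cot\Omega h,\qquad F=\Omega\tan\Omega h,\qquad M=E+F. \tag{2}$$

These matrices commute, are positive definite, and satisfy $EF=K$.

A *code* is a nonzero vector $\sigma\in\{0,\pm1\}^N$. Its support $S$ has $m$ sites, and $C$ is the complement of $S$. An MB with code $\sigma$ satisfies $u(t+2h)=-u(t)$. Each mass $k\in S$ hits the barrier $\sigma_k$ at $t=0$ with nonzero velocity, and there are no other contacts in $[0,2h)$.

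Subscripts $S$ and $C$ denote blocks. Vectors supported on $S$ are identified with their restrictions, and a product of two vectors, such as $p\xi$, is componentwise.

## III. Exact multi-breather solutions

### A. Hamiltonian model

Since $\sin2\Omega h$ is invertible, the only free motion from $u(0)=a$ to $u(2h)=-a$ is

$$u(t)=\frac{\sin\Omega(h-t)}{\sin\Omega h}\,a,\qquad 0\le t\le2h. \tag{3}$$

Its antiperiodic extension has $\dot u(0\mp)=\pm p$, where $p=Ea$. Velocities may jump only on $S$, so

$$a_S=\sigma_S,\qquad (Ea)_C=0. \tag{4}$$

On a ring, (3)–(4) is the summed form of the series in [11]. We must show that (4) is solvable, that each impact pushes away from its barrier, and that no other contact occurs.

For $|x|<\pi$ one has $x\cot x=1-\sum_{j\ge1}c_jx^{2j}$, with all $c_j>0$ and $c_1=1/3$. Hence

$$hE=I-W,\qquad W=\sum_{j\ge1}c_jh^{2j}K^j,\qquad \|W\|\le1-\theta\cot\theta<1. \tag{5}$$

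The second equation of (4) reads $a_C=(Wa)_C$. It is a contraction and has a unique solution. Moreover $\|a_C\|\le\|W\|\max(1,\|a_C\|)$, so $\|a_C\|<1$ and $\|a\|=1$.

For $k\in S$ we have $h\sigma_kp_k=1-\sigma_k(Wa)_k\ge\theta\cot\theta>0$, so the impacts have the correct sign. Diagonal dominance gives $\sigma_k(Ka)_k\ge\gamma_1$. The term $j=1$ of $W$ can therefore be dropped in an upper bound. Since $\sum_jc_j(\pi/2)^{2j}=1$, we obtain

$$\theta\cot\theta\le h\sigma_kp_k\le2-\frac{\pi^2}{12}. \tag{6}$$

For intermediate times, let $\tau=1-t/h\in(-1,1)$. Euler's product gives

$$\frac{\sin\tau x}{\sin x}=\tau\prod_{j\ge1}\left(1+\frac{(1-\tau^2)x^2}{j^2\pi^2-x^2}\right).$$

All Taylor coefficients in $x^2$ have the sign of $\tau$. Substituting $x^2=h^2K$ in (3) yields

$$\|u(t)\|\le\frac{\sin|\tau|\theta}{\sin\theta}<1,\qquad 0<t<2h.$$

This proves the following statement.

**Result 1.** *In any network and at any $\omega>\Omega_*$, each of the $3^N-1$ codes is realized by exactly one MB.*

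The frequency bound cannot be lowered in general. On an even ring, the code $\sigma_n=(-1)^n$ has $p=\Omega_*\cot\theta\;\sigma$. This vanishes at $\omega=\Omega_*$ and has the wrong sign just below it.

The rest of the paper depends on the $m\times m$ matrices

$$D=\operatorname{diag}_{k\in S}\frac{(Ka)_k}{p_k},\qquad Q=F_{SS}-D. \tag{7}$$

Since $Fp=Ka$, we have $Qp=0$. Let $n_-$, $n_0$ and $n_+$ be the numbers of negative, zero and positive eigenvalues of $Q$. For chains they are determined in Section V B.

### B. Energy

The energy of the MB is $H=\frac12a^T(E^2+K)a$. Let primes denote $d/dh$, and put

$$U(h)=a^TEa=\sigma_S^T\big[(E^{-1})_{SS}\big]^{-1}\sigma_S.$$

We have $E'=-(E^2+K)=-EM$ and $E''=2E^2M$. The vectors $a'$ and $Ea$ have disjoint supports, so $U'=a^TE'a=-2H$. Differentiating (4) gives $a_C'=E_{CC}^{-1}M_{CS}\,p$. Substitution in $U''=a^TE''a+2a'^TE'a$ gives

$$H'=-p^T\big(M_{SS}-M_{SC}E_{CC}^{-1}M_{CS}\big)p. \tag{8}$$

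For $\operatorname{Im}h>0$, the matrix $E^{-1}=\Omega^{-1}\tan\Omega h$ has positive definite imaginary part. The same then holds for its $SS$ block and for minus the inverse of that block. Thus $-U$ is a real meromorphic function mapping the upper half-plane into itself.

By Chebotarev's theorem [15], such a function has only real simple poles $h_j$, and its derivative has the form

$$2H=-U'=c+\sum_j\frac{\mu_j}{(h-h_j)^2},\qquad c\ge0,\quad \mu_j>0.$$

No pole lies in $(0,\pi/2\Omega_*)$. There is a pole at zero, because $U\sim m/h$. We conclude:

**Result 2.** *For every code, the energy is a strictly convex function of the period. There is a unique $\omega_c\ge\Omega_*$ such that $dH/d\omega<0$ for $\Omega_*<\omega<\omega_c$ and $dH/d\omega>0$ for $\omega>\omega_c$.*

We set $\chi=1$ if $\omega<\omega_c$, and $\chi=0$ otherwise.

### C. Forced-damped model

Now apply the force $A\cos\omega t$ to every mass, and let $q=(1-e)/(1+e)>0$. Put $f=(\omega^2-K)^{-1}(1,\dots,1)^T$. Let $\Gamma$ be the $2h$-antiperiodic matrix function with

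$$\Gamma(t)=E^{-1}\cos\Omega t-\Omega^{-1}\sin\Omega|t|,\qquad |t|\le2h.$$

An antiperiodic motion in which mass $l\in S$ receives the impulse $-2P_l$ at time $\phi_l$ is

$$u_n(t)=\sum_{l\in S}\Gamma_{nl}(t-\phi_l)P_l-Af_n\cos\omega t .$$

As in [12], the impact law says that the mean of the two one-sided velocities equals $qP_k$. The conditions for $k\in S$ are therefore

$$\sum_l\Gamma_{kl}(\phi_k-\phi_l)P_l-Af_k\cos\omega\phi_k=\sigma_k, \tag{9}$$

$$\sum_{l\ne k}\dot\Gamma_{kl}(\phi_k-\phi_l)P_l+A\omega f_k\sin\omega\phi_k=qP_k. \tag{10}$$

For $k\ne l$, the function $\Gamma_{kl}$ is even and $C^2$, with $\ddot\Gamma_{kl}(0)=-F_{kl}$. The sum in (10) vanishes for equal phases, which is the case solved in [11]. It must be kept when the phases differ.

Set $A=\lambda q$, multiply (10) by $P_k$, and sum over $k$. The double sum cancels by antisymmetry, leaving

$$\lambda\omega\sum_kf_kP_k\sin\omega\phi_k=\sum_kP_k^2. \tag{11}$$

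Near $P=p$ we may replace one of the equations (10) by (11). Suppose that $n_0=1$ and $f^Tp\neq0$, and define

$$\lambda_c=\frac{p^Tp}{\omega|f^Tp|}.$$

For $|\lambda|>\lambda_c$, the new system has two solutions at $q=0$ with $P=p$ and all $\phi_k=\phi$. They are given by $\sin\omega\phi=p^Tp/(\lambda\omega f^Tp)$, and both have $\cos\omega\phi\ne0$.

Let $(\delta P,\delta\phi)$ lie in the kernel of the Jacobian at either solution. Equation (9) gives $(E^{-1})_{SS}\delta P=0$, so $\delta P=0$. The retained equations (10) make $m-1$ components of $Q(p\,\delta\phi)$ vanish, and $p^TQ=0$ makes the last one vanish. Since $n_0=1$, the vector $\delta\phi$ is constant, and (11) forces it to be zero.

The implicit function theorem now continues both solutions to small $q$. As $q\to0$ they converge uniformly to time shifts of the conservative MB. Near each impact their one-sided velocities stay close to $\pm p_k\ne0$. Hence no additional contacts appear.

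**Result 3.** *Let $n_0=1$, $f^Tp\ne0$ and $A=\lambda q$. If $|\lambda|>\lambda_c$, the conservative MB continues into two forced-damped MBs for all sufficiently small $q>0$. If $|\lambda|<\lambda_c$, equation (11) excludes such a continuation.*

No symmetry of $S$ is required. By (10), equal phases would force $P$ to be parallel to $f_S$. The impacts are therefore non-simultaneous whenever $p$ is not parallel to $f_S$.

## IV. Stability

We return to the conservative model. Let $k_u$ be the number of Floquet multipliers outside the unit circle, and $k_r$ the number of real multipliers greater than one, both with multiplicity. We call an MB *linearly stable* if $k_u=0$ and the monodromy matrix is diagonalizable apart from the two-dimensional block of phase and frequency shifts.

We reduce the monodromy matrix to a three-term recurrence, as in the discrete Hill formula [16]. We then count eigenvalue crossings, in the spirit of Aubry's band analysis [17] and of Hamiltonian index theory [18].

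### A. Characteristic polynomial

Let $(x,y)$ be the perturbation of positions and velocities just before an impact. Mass $k$ hits its barrier with delay $-x_k/p_k$ and acceleration $-(Ka)_k$. This gives the usual saltation rule [11,19]

$$(x,y)\mapsto\big(Jx,\ J(y+2Dx)\big).$$

Here $J$ is diagonal, equal to $-1$ on $S$ and $+1$ on $C$, and $D$ is extended by zero. The order of nearly simultaneous impacts affects only second-order terms, because the spring forces depend on positions alone.

Let $\mathcal P$ be this map followed by free motion for time $2h$ and a change of overall sign. The monodromy matrix is $\mathcal P^2$.

With $B=E-F$, every free motion $X(t)$ satisfies

$$2\dot X(0)=MX(2h)-BX(0),\qquad 2\dot X(2h)=BX(2h)-MX(0).$$

Eliminating the velocities from the iterates $(x^{(j)},y^{(j)})$ of $\mathcal P$ gives

$$JMx^{(j+1)}+(B+JBJ+4D)x^{(j)}+MJx^{(j-1)}=0.$$

Since $M$ is invertible, $\mathcal P$ is similar to the companion matrix of this recurrence. Put $x^{(j)}=\nu^jx$ and

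$$z=\frac{2-\nu-\nu^{-1}}4,\qquad s=\frac{\nu-\nu^{-1}}4,\qquad s^2=z(z-1).$$

After division by four, the recurrence becomes $\Lambda x=0$, where

$$\Lambda=\begin{pmatrix}zM_{SS}-Q&-sM_{SC}\\ sM_{CS}&E_{CC}-zM_{CC}\end{pmatrix}. \tag{12}$$

Thus $\det(\nu-\mathcal P)$ is a nonzero constant times $\nu^N\det\Lambda$, and $\ker(\nu-\mathcal P)\cong\ker\Lambda$. The determinant is even in $s$, so it is a polynomial of degree $N$ in $z$:

$$\Delta(z)=\det(E_{CC}-zM_{CC})\,\det\big(z\Phi(z)-Q\big), \tag{13}$$

$$\Phi(z)=M_{SS}-(1-z)M_{SC}(E_{CC}-zM_{CC})^{-1}M_{CS}.$$

Each root of $\Delta$ gives a pair of multipliers $\nu^{\pm2}$. The pair lies on the unit circle exactly when $z\in[0,1]$. A negative root gives a real multiplier greater than one.

### B. Counting the roots

We use an elementary fact. Suppose a continuous Hermitian matrix function on an interval, analytic inside it, has at least $r_1$ negative eigenvalues at one end and at most $r_2$ nonpositive eigenvalues at the other. Then its kernel dimensions inside the interval add up to at least $r_1-r_2$. Each kernel dimension is at most the order of the corresponding zero of the determinant.

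*Near zero.* By (13), $z=0$ is a root of multiplicity at least $n_0$. By (8), $p^T\Phi(0)p=-H'$. Let $V$ be the negative spectral subspace of $Q$. On $V\oplus\mathbb Rp$, the form $Q-z\Phi(z)$ has the blocks

$$\begin{pmatrix}Q|_V+O(z)&O(z)\\O(z)&zH'+O(z^2)\end{pmatrix}. \tag{14}$$

For small real $z\ne0$ it therefore has at least $n_-$ negative eigenvalues, and at least $n_-+1$ if $zH'<0$.

*The negative axis.* For $z\le0$, the matrix $\Phi(z)$ is analytic and symmetric. As $z\to-\infty$ it tends to $M_{SS}-M_{SC}M_{CC}^{-1}M_{CS}>0$, so $Q-z\Phi(z)$ becomes positive definite. By (14), there are at least $n_-+\chi$ negative roots.

*The interval $(0,1)$.* Here $s=i\sqrt{z(1-z)}$, and $\Lambda$ is Hermitian. At $z=1$ its $CC$ block is $-F_{CC}$, so it has at least $N-m$ negative eigenvalues. For small $z>0$ the $CC$ block is positive definite, with Schur complement $z\Phi-Q$.

If $\omega\ne\omega_c$, then (14) shows that $\Lambda$ has at most $n_++n_0-1+\chi$ nonpositive eigenvalues for small $z>0$. Hence $(0,1)$ contains at least $N-m-n_+-n_0+1-\chi$ roots. Counting also the root at zero, at most $m-1+n_++\chi$ roots lie outside $[0,1]$.

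*A domain where the count is exact.* Put

$$E_0=\sqrt{\gamma_1}\cot(\sqrt{\gamma_1}h),\qquad E_*=\Omega_*\cot\theta,\qquad F_*=\Omega_*\tan\theta,$$

and assume

$$(F_*-E_*)(2E_0-E_*)<\gamma_1. \tag{15}$$

This holds at any coupling if $\omega\ge2\Omega_*$, since then $F_*\le E_*$. It also holds at weak coupling for every $\omega>\sqrt{\gamma_1}$, since the left side tends to $\gamma_1-E_0^2$.

By (5), $E_0I-E$ is a power series in $L$ with nonnegative coefficients. Its norm is therefore at most $E_0-E_*$. Consequently $|p_k|\le2E_0-E_*$, and the smallest entry of $D$ satisfies

$$D_{\min}\ge\frac{\gamma_1}{2E_0-E_*}>F_*-E_*.$$

Define $x_1=(\sqrt z\,x_S,\,-i\sqrt{1-z}\,x_C)$ and $x_2=(\sqrt{1-z}\,x_S,\,i\sqrt z\,x_C)$. Using $E\ge E_*I$ and $F\le F_*I$, we find

$$\begin{aligned}x^*\Lambda x&=x_1^*Ex_1-x_2^*Fx_2+x_S^*Dx_S\\&\ge\big[z(E_*+F_*)-F_*+D_{\min}\big]x_S^*x_S+\big[E_*-z(E_*+F_*)\big]x_C^*x_C.\end{aligned}$$

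Both brackets are positive at some $z_0$ slightly below $E_*/(E_*+F_*)$, so $\Lambda$ is positive definite there.

At $z=0$, the matrix $\Lambda$ has $n_+$ negative eigenvalues. There are thus at least $n_+$ roots in $(0,z_0)$ and $N-m$ roots in $(z_0,1)$. Together with $n_0$ roots at zero and $n_-$ negative roots, these account for all $N$ roots. Every inequality in the count is therefore an equality. In particular, kernel dimensions equal multiplicities on $(0,1)$, so the corresponding eigenvalues of $\mathcal P$ are semisimple.

**Result 4.** *For every code in every network,*

$$n_-+\chi\le k_r\le k_u\le m-1+n_++\chi,$$

*where the last inequality assumes $\omega\ne\omega_c$. Under (15), $k_u=k_r=n_-$ and $\chi=0$. If in addition $n_-=0$ and $n_0=1$, the MB is linearly stable.*

Since (15) still holds slightly below $2\Omega_*$, every code has $\omega_c<2\Omega_*$.

## V. Stability patterns

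### A. Single-site breather

For $m=1$, the relation $Qp=0$ gives $Q=0$. If $\omega\ne\omega_c$, Section IV B supplies $\chi$ negative roots, one zero root and $N-1-\chi$ roots in $(0,1)$. These are all the roots, and semisimplicity follows as above. At $\omega=\omega_c$, all roots lie in $[0,1]$ by continuity.

Let $\langle\cdot\rangle$ denote the diagonal entry at the impacting site, and put $g(h)=\langle\Omega^{-1}\tan\Omega h\rangle$. Then $U=1/g$ and $H'=(gg''-2g'^2)/2g^3$. We obtain:

**Result 5.** *In any network, the single-site DB is linearly stable for $\omega>\omega_c$, that is, when*

$$\langle\sec^2\Omega h\rangle^2>\langle\Omega^{-1}\tan\Omega h\rangle\,\langle\Omega\tan\Omega h\,\sec^2\Omega h\rangle. \tag{16}$$

*For $\Omega_*<\omega<\omega_c$ it has exactly one multiplier outside the unit circle, and that multiplier is real and positive. No Neimark–Sacker or period-doubling instability occurs at any $\omega>\Omega_*$.*

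On a ring, $\langle\cdot\rangle$ is the average over the modes $\Omega_j^2=\gamma_1+4\gamma_2\sin^2(\pi j/N)$. For even $N$ the unstable interval is never empty. Indeed, with $\varepsilon=\pi/2\Omega_*-h$, one has $g=c/\varepsilon+g_0+O(\varepsilon)$, where $c,g_0>0$. Hence $gg''-2g'^2\sim2cg_0/\varepsilon^3>0$.

As an illustration, take $N=8$ and $\gamma_1\to0$. Substituting $\omega^2=6.2\gamma_2$ gives approximately $16.3$ on both sides of (16). This is close to the line $\omega^2=\gamma_1+(19/3)\gamma_2$ fitted in [11] to the numerical threshold of a longer ring.

The mechanism, however, differs from the one reported. References [11,13] attribute a loss of stability of this conservative DB to a Neimark–Sacker bifurcation, which Result 5 excludes. In this model the energy criterion of [7] is both necessary and sufficient.

### B. Multi-breathers in a chain

Let $m\ge2$. A *gap* is the segment between consecutive impacting sites $k$ and $l$. For gap $i$, of length $\ell_i\ge1$, put

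$$\epsilon_i=(-1)^{\ell_i}\sigma_k\sigma_l.$$

We call the gap *staggered* if $\epsilon_i=1$. For example, adjacent sites in anti-phase form a staggered gap. Sign rules of this kind are known for smooth potentials at weak coupling [3–5].

To prove one at all couplings, we treat the first time harmonic exactly and show that the higher harmonics cannot change the signature of $Q$. We repeatedly use the identity

$$(y\xi)^TY(y\xi)=-\sum_{k<l}Y_{kl}\,y_ky_l(\xi_k-\xi_l)^2, \tag{17}$$

valid for any symmetric $Y$ with $Yy=0$.

#### 1. First harmonic

Rescale time so that $\omega=1$. Then $\gamma_1+4\gamma_2<1$. For odd $j\ge1$ let $R_j=(j^2-K)^{-1}$. The partial fractions of the tangent give

$$E^{-1}=\frac4\pi\sum_jR_j,\qquad F=\frac4\pi\sum_j(j^2R_j-I). \tag{18}$$

Put $\hat p=4p/\pi$ and $v=(R_1\hat p)_S$. By (6), $|\hat p_k|\le16/\pi^2-2/3<1$. Also $a=\sum_jR_j\hat p$, and

$$\sum_{j\ge3}\|R_j\|\le\sum_{j\ge3}\frac1{j^2-1}=\frac14 .$$

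Therefore

$$0<\sigma_k\hat p_k<1,\qquad \tfrac34\le\sigma_kv_k\le\tfrac54. \tag{19}$$

The positive definite matrix $T=[(R_1)_{SS}]^{-1}$ is the Schur complement of $I-K$ onto $S$. It couples only consecutive impacting sites. Gap $i$ contributes the off-diagonal entry $(-1)^{\ell_i-1}t_i$, where

$$t_i=\gamma_2\frac{\sinh\kappa}{\sinh\kappa\ell_i}\ge\gamma_2^{\ell_i},\qquad 2\gamma_2\cosh\kappa=\omega^2-\gamma_1-2\gamma_2. \tag{20}$$

To see this, note that $t_i$ equals $\gamma_2^{\ell_i}$ divided by the determinant of the tridiagonal block of $I-K$ inside the gap. That determinant is at most one, by Hadamard's inequality.

Let $w_i=t_i|v_kv_l|$, and let $\delta_i\xi$ be the jump of $\xi$ across gap $i$. Define

$$X(\xi)=\sum_iw_i(\delta_i\xi)^2,\qquad X_\epsilon(\xi)=\sum_i\epsilon_iw_i(\delta_i\xi)^2,\qquad Z(\xi)=\sum_{k\in S}v_k\hat p_k\xi_k^2.$$

Put $\Pi=\operatorname{diag}(\hat p_k/v_k)>0$ and $Y=T-\Pi$. Then $Yv=0$, and (17) gives $(v\xi)^TY(v\xi)=X_\epsilon(\xi)$.

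The first-harmonic part of $\frac\pi4Q$ is $Q_1=T^{-1}-\Pi^{-1}$. Direct expansion gives two representations:

$$Q_1=\Pi^{-1}(-Y+YT^{-1}Y)\Pi^{-1}=-T^{-1}(Y+Y\Pi^{-1}Y)T^{-1}.$$

The first implies

$$x^TQ_1x\ge-X_\epsilon(\xi)\qquad\text{for }x=\hat p\xi. \tag{21}$$

For the second, take $x=T(v\eta)$ and define $\zeta$ by $x=\hat p(\eta+\zeta)$. Then $Y(v\eta)=\hat p\zeta$, so

$$x^TQ_1x=-X_\epsilon(\eta)-Z(\zeta). \tag{22}$$

#### 2. Higher harmonics

For $j\ge3$, the diagonal entries of $j^2-K$ are at least $d=j^2-\gamma_1-2\gamma_2$. The Neumann series about the diagonal bounds $|(R_j)_{kl}|$ by the Green function of the infinite chain at distance $n$:

$$\frac{r^n}{\sqrt{d^2-4\gamma_2^2}}\le\frac{\gamma_2^n}{(j^2-1)^{n+1}},\qquad \gamma_2(r+r^{-1})=d,\quad 0<r<1.$$

On a ring this bound is summed over all arcs from $k$ to $l$, in both directions and with any winding. An open chain has a single arc. Since $j^2/(j^2-1)\le9/8$, an arc of length $n$ contributes at most

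$$\rho_n=\tfrac94(\gamma_2/8)^n,\qquad \gamma_2/8<1/32,$$

to $\sum_{j\ge3}j^2|(R_j)_{kl}|$.

The matrix $\frac\pi4Q-Q_1$ annihilates $\hat p$. For $x=\hat p\xi$, equations (17) and (18) give

$$\big|x^T(\tfrac\pi4Q-Q_1)x\big|\le\mathcal R(\xi):=\sum_{\rm arcs}\rho_n|\hat p_k\hat p_l|(\xi_k-\xi_l)^2, \tag{23}$$

where the sum runs over unoriented arcs with both ends in $S$. We bound $\mathcal R$ in two ways.

First, at most two arcs of each length leave a given site. Using $(\xi_k-\xi_l)^2\le2\xi_k^2+2\xi_l^2$ and (19),

$$\mathcal R(\xi)\le4\sum_{n\ge1}\rho_n\sum_k|\hat p_k|\xi_k^2\le\frac{12}{31}Z(\xi)\le0.39\,Z(\xi). \tag{24}$$

Second, a gap of length $\ell$ lies in at most $n+1$ arcs of length $\ell+n$, and each such arc contains at most $n+1$ gaps. On a ring this count is made after unrolling it onto the integers. Write $\xi_k-\xi_l$ as a sum of jumps and apply the Cauchy–Schwarz inequality. The resulting coefficient of $(\delta_i\xi)^2$ is at most

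$$\frac94\Big(\frac{\gamma_2}8\Big)^{\ell_i}\sum_{n\ge0}\frac{(n+1)^2}{32^n}\le\frac9{32}\cdot\frac{33\cdot32^2}{31^3}\,\gamma_2^{\ell_i}<0.32\,\gamma_2^{\ell_i}.$$

By (19) and (20), $\gamma_2^{\ell_i}\le\frac{16}9w_i$. Hence

$$\mathcal R(\xi)\le0.57\,X(\xi). \tag{25}$$

#### 3. The sign rule

Suppose $\xi$ jumps only across unstaggered gaps. Then $X_\epsilon(\xi)=-X(\xi)$, and (21), (23) and (25) give

$$\tfrac\pi4x^TQx\ge0.43\,X(\xi),\qquad x=\hat p\xi. \tag{26}$$

Suppose instead that $\eta$ jumps only across staggered gaps. Since $\sqrt{\mathcal R}$ is a seminorm,

$$\mathcal R(\eta+\zeta)\le\Big(\sqrt{0.57X(\eta)}+\sqrt{0.39Z(\zeta)}\Big)^2\le0.96\,\big[X(\eta)+Z(\zeta)\big].$$

Then (22) and (23) give

$$\tfrac\pi4x^TQx\le-0.04\,X(\eta),\qquad x=T(v\eta). \tag{27}$$

Both parametrizations of $x$ are injective, and $X$ vanishes only on constants. Let $b$ be the number of staggered gaps.

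In an open chain the $m-1$ jumps are independent. Inequalities (26) and (27) give $n_+\ge m-1-b$ and $n_-\ge b$. Since $n_0\ge1$,

$$n_-=b,\qquad n_0=1,\qquad n_+=m-1-b. \tag{28}$$

On a ring there are $m$ jumps, and their sum is zero. The same argument gives $n_-\ge b-1$ and $n_+\ge m-1-b$, so $n_-\in\{b-1,b\}$.

This ambiguity disappears if the ring has one long gap, labelled $0$, with

$$\sinh\kappa\ell_0\ge84\sum_{i\ne0}\sinh\kappa\ell_i. \tag{29}$$

By convexity of $\sinh$, (29) holds at every frequency if $\ell_0\ge84\sum_{i\ne0}\ell_i$. It therefore covers any fixed cluster in a long enough ring.

Under (29), equations (19) and (20) give $w_0\sum_{i\ne0}w_i^{-1}\le\frac{25}{9\cdot84}<\frac1{30}$. The Cauchy–Schwarz inequality then yields $w_0(\delta_0\xi)^2\le X(\xi)/31$.

Now allow an arbitrary jump across gap $0$ in both test spaces. On them we have $-X_\epsilon\ge\frac{29}{31}X$ and $X_\epsilon\ge\frac{29}{31}X$, respectively. Because $0.39+\frac{31}{29}\cdot0.57<1$, inequalities (26) and (27) hold with smaller nonzero constants. Thus (28) holds, with gap $0$ omitted from $b$.

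Combining these counts with Result 4 gives the sign rule.

**Result 6.** *Consider an open chain, or a ring satisfying (29) with its long gap omitted. Let the code have $b$ staggered gaps.*

1. *At every $\omega>\Omega_*$ there are at least $b+\chi$ real multipliers greater than one. Hence, for each set $S$, only one code up to overall sign can be stable.*
2. *For $\omega\ne\omega_c$, one has $k_u\le2(m-1)-b+\chi$. A fully staggered code has exactly $m-1+\chi$ unstable multipliers, all real.*
3. *Under (15), and in particular for $\omega\ge2\sqrt{\gamma_1+4\gamma_2}$, one has $k_u=k_r=b$. The MB is then linearly stable if and only if $b=0$.*
4. *At every $\omega>\Omega_*$ one has $n_0=1$, so Result 3 applies whenever $f^Tp\ne0$.*

*On an arbitrary ring, with all gaps counted, a code with $b\ge2$ is unstable at every $\omega>\Omega_*$. A code with $b=0$ is linearly stable under (15).*

## VI. Concluding remarks

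Above the propagation zone, the conservative solutions of [11] are always self-consistent, and the same construction works in any dimension. The stability of the single-site DB is decided by the one inequality (16). For a cluster in a chain, each staggered gap produces a real instability that persists down to the band edge. None of the constants depends on the number of masses.

Several questions remain. Outside the domain (15), codes with unstaggered gaps may have additional oscillatory instabilities, such as those found numerically in [11] for two anti-phase sites at distance two. Result 6 bounds their number but does not locate them. All stability statements here are linear, and frequencies $\omega\le\Omega_*$ are not treated. Result 3 requires weak forcing and damping, and it does not decide which forced MBs are attractors.
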